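\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}

\begin{document}

\title{Dual-$QCD_\infty$ as a Renormalizable Quantum Field Theory, and a Unitary Pion Form Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
Dual-Large $N_c$ QCD (Dual-$QCD_\infty$) and the Kroll-Lee-Zumino (KLZ) theory are joined in a single quantum field theory of pions and infinitely many Abelian vector mesons. Its tree level is the Euler Beta function form factor, and it is renormalizable to all orders with four counterterms. The one-loop correction is obtained for the whole tower and resummed, with no new parameter, into a pion form factor which is exactly unitary. This form factor is proved to have no pole on the physical sheet for couplings up to and beyond the measured one. In particular, the Landau pole of the Gounaris-Sakurai formula is absent. A variant with the same properties falls as $1/(Q^2\ln Q^2)$, as in perturbative QCD. At one loop, and with the rho-meson alone, the leptonic width predicts $g_{\rho\pi\pi}/f_\rho=1.22$ and a hadronic width of 152 MeV, against the measured 1.20 and 147 MeV. The loops thus account for the departure from a monopole that the tree-level fit attributes to radial excitations.
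\end{abstract}

\maketitle

\section{Introduction}
Vector Meson Dominance (VMD) \cite{SAKU} describes the coupling of a photon to a pion by the exchange of one neutral rho-meson. Two ways of going beyond it were reviewed by Dominguez \cite{CAD}. In Dual-$QCD_\infty$ \cite{CAD1} the single pole is replaced by an infinite tower, which sums to a Beta function with one free parameter, $\beta$. There are no loops, and widths are put in by hand. In the renormalizable Kroll-Lee-Zumino (KLZ) theory \cite{KLZ} there are loops, but only one vector meson. Its vacuum polarization \cite{GK} gives the Gounaris-Sakurai formula \cite{GS}, which has a Landau pole at large space-like momenta. Its vertex correction \cite{DJLW,DLW} was attached to an undressed propagator, so that it cannot be used at the rho-meson peak. It was suggested in \cite{CAD} that the two frameworks could be connected by adding radial excitations to KLZ. To my knowledge this has not been done.

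Later work has developed the two sides separately. Dual-$QCD_\infty$ has been fitted to time-like data as a sum of Breit-Wigner terms \cite{BKK}, which leaves out the mixing required by unitarity. Superpositions of Beta functions have been used at zero width \cite{RAB,TBD}, and those of \cite{RAB} reproduce the logarithms of perturbative QCD. Unitary dual models have been built for four-point functions \cite{DRT}. In KLZ the propagator of the single rho-meson is known to two loops \cite{DLS}. Finally, the two-potential formalism \cite{HAN,HEU} gives unitary and analytic parametrizations with a few resonances. There the background interaction and the couplings are taken from data.

Here I construct a quantum field theory (QFT) whose tree level is Dual-$QCD_\infty$, and show that it is renormalizable for every $\beta>1$. KLZ is the case $\beta=2$. The Lagrangian fixes all the ingredients of a two-potential formula, including the mixing of infinitely many resonances. The resulting form factor is correct to one loop, obeys Watson's theorem exactly, and is analytic in the entire cut plane at the physical coupling. The proof of the last property is the main technical step. The rho-meson width and the pion radius are discussed at the end.

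\section{Dual-$QCD_\infty$ from a Kroll-Lee-Zumino Lagrangian}
With $s\equiv q^2\equiv-Q^2$ and $M_n^2=M_0^2(1+2n)$, the Dual-$QCD_\infty$ form factor is \cite{CAD,CAD1}
\begin{equation}
F_0(s)=\sum_{n=0}^\infty\frac{c_nM_n^2}{M_n^2-s}
=\frac{c_0}{2}\,B\Big(\beta-1,\frac12-\frac{s}{2M_0^2}\Big)\;,
\label{F0}
\end{equation}
\begin{equation}
c_n=c_0\,\frac{(2-\beta)_n}{n!\,(2n+1)}\;,\qquad
c_0=\frac{2\,\Gamma(\beta-1/2)}{\sqrt\pi\,\Gamma(\beta-1)}\;,
\end{equation}
where $(z)_n=z(z+1)\cdots(z+n-1)$. The sum converges absolutely for $\beta>1$, and $\sum c_n=1$. Consider the Lagrangian
\begin{equation}
\begin{split}
\mathcal{L}={}&|(\partial_\mu-iV_\mu)\phi|^2-m^2|\phi|^2-\lambda|\phi|^4\\
&+\sum_n\Big[-\frac14\,\rho_{n\,\mu\nu}\rho_n^{\mu\nu}
+\frac12M_n^2\Big(\rho_n^\mu-\frac{e}{f_n}A^\mu\Big)^2\Big]\;,
\qquad V^\mu=\sum_ng_n\rho_n^\mu\;.
\end{split}
\label{L}
\end{equation}
Here $\phi$ describes the charged pions, and the photon field $A^\mu$ is kept to first order. The coupling $\lambda$ is counted as ${\cal O}(g^4)$. Under $A\to A+\partial\theta$ one has $\rho_n\to\rho_n+e\,\partial\theta/f_n$, so that the pion charge is $e\sum g_n/f_n$. Choose $g_n/f_n=c_n$. The charge is then $e$, and a transverse photon induces at tree level the field $V=eF_0(s)A$. Hence the tree-level form factor is Eq.~(\ref{F0}).

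Quark-hadron duality for the vector current correlator requires $M_n/f_n$ to approach a constant. Taking it constant for all $n$, as in \cite{RAB}, gives
\begin{equation}
g_n=g_0\,\frac{(2-\beta)_n}{n!\,\sqrt{2n+1}}\;,\qquad
\bar g^2\equiv\sum_ng_n^2<\infty\;.
\label{gn}
\end{equation}
The sum is finite for every $\beta>1$, because $g_n^2={\cal O}(n^{1-2\beta})$. The pion interacts only with $V$. If each $\rho_n$ is quantized in the Stueckelberg-Feynman gauge, as in KLZ, the propagator of $V$ is $ig^{\mu\nu}D(k^2)$, with
\begin{equation}
D(s)=\sum_n\frac{g_n^2}{M_n^2-s}\;.
\end{equation}

That an Abelian propagator of finite total spectral weight is compatible with renormalizability was pointed out, in another context, by Krasnikov \cite{KRA}. What has to be shown is that the infinite sums converge in every renormalized graph. I use the parametric form of the Bogoliubov-Parasiuk theorem \cite{BZ}. It states that a graph with positive masses and Euclidean external momenta $p$, subtracted at zero momentum, equals
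\begin{equation}
\int_0^\infty\prod_ld\tau_l\;\exp\Big(-\sum_l\tau_lm_l^2\Big)\;R(\tau,p)\;,
\label{BP}
\end{equation}
and that this integral converges absolutely. The subtractions do not act on the exponential, so in the Feynman gauge $R$ is independent of the vector masses.

Truncate the tower at $n=N$. Summing over the meson carried by a vector line replaces its exponential by
\begin{equation}
w_N(\tau)=\sum_{n\le N}g_n^2\,e^{-\tau M_n^2}\le\bar g^2\,e^{-\tau M_0^2}\;.
\label{w}
\end{equation}
The modulus of the integrand is therefore bounded, uniformly in $N$, by that of the same graph in KLZ with coupling $\bar g$ and mass $M_0$. By dominated convergence every renormalized graph has a finite limit as $N\to\infty$. The bound is pointwise, so it also applies at any non-Euclidean momenta where the KLZ integral converges absolutely.

The divergent subgraphs are those of scalar electrodynamics, with $V$ in place of the photon. Its Ward identities follow from the pion lines alone, whatever the function $D$, and they are preserved by Taylor expansion at zero momentum. The only counterterms are then
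\begin{equation}
|(\partial_\mu-iV_\mu)\phi|^2\;,\qquad|\phi|^2\;,\qquad|\phi|^4\;,\qquad V_{\mu\nu}V^{\mu\nu}\;.
\end{equation}
The last one removes all the $\rho_n$--$\rho_k$ mixing divergences at once. This proves renormalizability.

Let $s\,\Pi(s)$ be the transverse irreducible self-energy of $V$, and $\Lambda(s)$ the irreducible $V\pi\pi$ vertex with the pions on shell. I take $m$ to be the physical pion mass and impose $\Pi(0)=0$, so that the dual masses and couplings are those at zero momentum. The Ward identity gives $\Lambda(0)=1$. Every graph for the form factor consists of the source $F_0$, a chain of factors $s\,\Pi D$, and one vertex. To all orders, then,
\begin{equation}
F_\pi(s)=\frac{F_0(s)\,\Lambda(s)}{1-s\,D(s)\,\Pi(s)}\;,\qquad
\langle r_\pi^2\rangle=6F_0'(0)+6\Lambda'(0)\;.
\label{exact}
\end{equation}

Only $\bar g^2<\infty$ and $\sum|c_n|<\infty$ were used, so other towers are covered as well. A proton field minimally coupled to its own combination of the $\rho_n$ can also be added, since the mixed propagator obeys a bound like Eq.~(\ref{w}) by the Schwarz inequality. This gives the dual Dirac form factor at tree level. The Pauli and $\Delta(1236)$ form factors need non-renormalizable couplings, and are not treated here.

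\section{One-Loop Corrections}
With $v=\sqrt{1-4m^2/s}$, the one-loop vacuum polarization \cite{GK} is, in the present scheme,
\begin{equation}
\Pi_1(s)=\frac{H(s)}{48\pi^2}\;,\qquad
H(s)=s\int_{4m^2}^\infty\frac{v'^3\,ds'}{s'(s'-s)}
=\frac23+2v^2-v^3\Big(\ln\frac{1+v}{1-v}-i\pi\Big)\;,
\label{H}
\end{equation}
where the last form holds above the cut.

Write $\Lambda=1+G+{\cal O}(g^4)$. The seagull graphs do not depend on $s$ \cite{DJLW}, and the triangle graph is linear in $D$. The Feynman denominator of its $n$-th term is $m^2(x_1+x_2)^2+M_n^2(1-x_1-x_2)-x_1x_2s$, which vanishes only for $s\ge4m^2$. This term grows logarithmically, and so obeys a once subtracted dispersion relation. By the cutting rule its imaginary part is $v$ times the P-wave of $\rho_n$ exchange,
\begin{equation}
\frac{v}{32\pi}\int_{-1}^1d\cos\vartheta\,\cos\vartheta\;\frac{g_n^2\,(s-u)}{M_n^2-t}=\pi a_n\chi_n\;,\qquad
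a_n\equiv\frac{g_n^2}{16\pi^2}\;.
\end{equation}
Set $x=s/M_n^2$, $\epsilon=4m^2/M_n^2$ and $y=x-\epsilon$, omitting the index $n$. Then $t=-M_n^2\,y\,(1-\cos\vartheta)/2$ and $s-u=M_n^2(x+y+1)-(M_n^2-t)$, and the angular integral gives
\begin{equation}
\chi=P\,W(y)\;,\qquad P=\frac{x+y+1}{\sqrt{xy}}\;,
\label{chi}
\end{equation}
\begin{equation}
W(y)=\Big(1+\frac2y\Big)\ln(1+y)-2=y^2\int_0^1\frac{\xi(1-\xi)\,d\xi}{(1+y\xi)^2}\;.
\label{W}
\end{equation}
Below threshold $\chi\equiv0$. The vertex correction is
\begin{equation}
G(s)=\sum_na_n\gamma_n\;,\qquad
\gamma(x)=x\int_\epsilon^\infty\frac{\chi(x')\,dx'}{x'(x'-x)}\;.
\label{G}
\end{equation}

From now on I assume $\epsilon_0\le1/6$; the physical value is 0.13. For every $n$ the function $\chi$ is then increasing, and
\begin{equation}
x\,\frac{d\chi}{dx}\le\frac{2x}{x+4}\;,\qquad
\chi\ge\max\Big(\ln\frac{x}{2.2}\,,\;2\ln x-4\Big)\;.
\label{ineq}
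\end{equation}
Monotonicity follows from the integral in Eq.~(\ref{W}), since both $v$ and $y(2y+1+\epsilon)/(1+y\xi)^2$ increase with $y$.

To prove the first inequality, note that $P$ is decreasing, so that $x\chi'\le xPW'$. Also $\ln(1+y)\ge3y(y+2)/(y^2+6y+6)$, because the difference vanishes at $y=0$ and has derivative $y^4/[(1+y)(y^2+6y+6)^2]$. Hence
\begin{equation}
W'=\frac{y+2}{y(1+y)}-\frac{2}{y^2}\ln(1+y)\le\frac{y\,(y+2)}{(1+y)(y^2+6y+6)}\;.
\end{equation}
Since $\sqrt{xy}\le x$, it is enough that
\[
(2y+1+\epsilon)(y+2)(y+4+\epsilon)\le2(1+y)(y^2+6y+6)\;,
\]
and this holds coefficient by coefficient for $\epsilon\le1/6$.

For the second inequality, $P\ge2$ gives $\chi\ge2W\ge2\ln x-4$. Next,
\[
yW'=2\int_0^y\Big(1-\frac\eta y\Big)\frac{\eta\,d\eta}{(1+\eta)^3}
\]
is increasing, so that $2W-\ln(y/2)$ is convex in $\ln y$. At $y=6$ this function equals $0.090$ and has slope $-0.012$, while at $y=7$ its slope is positive. Its minimum therefore exceeds $0.08$. Finally, $y/2\ge x/2.2$ when $x\ge2.2$, and for smaller $x$ the claim is trivial.

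Integrating Eq.~(\ref{ineq}) gives $0\le\chi_n\le2\ln(1+s/4M_0^2)$. Thus the sum in Eq.~(\ref{G}) converges. For $m=0$ each term has the closed form
\begin{equation}
\gamma=\Big(2+\frac1x\Big)\Big\{\Big(1+\frac2x\Big)\Big[{\rm Li}_2(1+x)-\frac{\pi^2}{6}\Big]+2\ln(-x)\Big\}-\frac2x-\frac92\;.
\label{massless}
\end{equation}
Indeed, this expression is analytic off the positive axis, has imaginary part $\pi\chi$ there, vanishes at $x=0$, and grows logarithmically.

These formulas show why the one-loop result needs resummation. First, ${\rm Im}\,G(M_0^2)>0$, so the term $M_0^2\,G(s)/(M_0^2-s)$ in the form factor of \cite{CAD,DJLW} has a pole on the real axis. Second, Eq.~(\ref{massless}) gives $\gamma(-17)=-5.5$. For $g_0\simeq5$ this means $G\simeq-0.9$ at $Q^2\simeq10\ {\rm GeV}^2$, which is not a small correction.

\section{Unitarization}
I keep the structure of Eq.~(\ref{exact}), and determine the vertex and the self-energy from their two-pion cuts. The vertex is taken to be the Omn\`es function \cite{OMN} of the exchange phase $\delta=\pi\sum a_n\chi_n$. Explicitly,
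\begin{equation}
\Omega(s)=\exp\Big[\frac s\pi\int_{4m^2}^\infty\frac{\delta(s')\,ds'}{s'(s'-s)}\Big]\;,\qquad
\hat\Pi(s)=\frac{s}{48\pi^2}\int_{4m^2}^\infty\frac{v'^3\,|\Omega(s')|^2\,ds'}{s'(s'-s)}\;,
\label{Om}
\end{equation}
so that $\Omega=e^{G}$. The form factor and the P-wave $\pi\pi$ amplitude are
\begin{equation}
\hat F_\pi=\frac{F_0\,\Omega}{1-sD\hat\Pi}\;,\qquad
\hat t=\frac{e^{i\delta}\sin\delta}{v}+\frac{s\,v^2}{48\pi}\,\frac{\Omega^2D}{1-sD\hat\Pi}\;.
\label{main}
\end{equation}
This is the two-potential form of \cite{HAN}, with every ingredient now computed from Eq.~(\ref{L}), and with no cutoff. It is a partial resummation, which omits inelastic cuts and higher corrections to $\delta$.

Clearly $\hat F_\pi(0)=1$. Expanding in the coupling gives
\[
\hat F_\pi=F_0\,(1+G+sD\Pi_1)+{\cal O}(g^4)\;,
\]
which is the complete one-loop result, while $\hat t$ reduces to the complete tree-level P-wave. Moreover, ${\rm Im}\,\hat\Pi=v^3(1+2\,{\rm Re}\,G+\dots)/48\pi$ is correct to two loops below $(M_0+2m)^2$, where only the two-pion cut contributes at that order.

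On the cut, $D$ and $F_0$ are real, $\Omega=|\Omega|e^{i\delta}$, and ${\rm Im}\,\hat\Pi=v^3|\Omega|^2/48\pi$. Therefore
\begin{equation}
1+2iv\,\hat t=e^{2i\delta}\,\frac{1-sD\hat\Pi^*}{1-sD\hat\Pi}=\frac{\hat F_\pi(s+i0)}{\hat F_\pi(s-i0)}\;.
\label{unit}
\end{equation}
The middle expression has unit modulus, which is elastic unitarity. The second equality is Watson's theorem. The poles of $F_0$ cancel against those of $D$, and the denominator cannot vanish on the cut because ${\rm Im}\,\hat\Pi>0$. Thus $\hat F_\pi$ is finite there. Between consecutive zeros of $D$, the quantity $1/D-s\hat\Pi$ passes from $+\infty$ to $-\infty$ through the lower half-plane. Each excited level therefore adds $\pi$ to the phase, at any coupling. At weak coupling the widths are $\Gamma_n=g_n^2M_nv^3/48\pi$.

It remains to exclude poles elsewhere. I shall show that $\hat F_\pi$ is \emph{analytic in the whole cut plane, and positive for all space-like momenta}, provided that
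\begin{equation}
g_0^2\le28\;,\qquad\sum_{n\ge1}g_n^2\le\frac{g_0^2}{25}\;,\qquad0.11\le\epsilon_0\le\frac16\;.
\label{range}
\end{equation}
The measured coupling, $g_0^2\simeq f_\rho^2=24.6$, satisfies the first condition. The last one holds for $M_0$ between 0.69 and 0.84 GeV. The second holds for $1.75\le\beta\le2.3$. To see this put $b=\beta-2$. Then $|(-b)_n|/n!$ is at most $b/n$ for $0\le b\le0.3$, and at most $|b|/\sqrt n$ for $-0.25\le b\le0$. By Eq.~(\ref{gn}), $\sum_{n\ge1}g_n^2/g_0^2$ is at most $0.42\,b^2$ and $0.62\,b^2$, respectively.

For ${\rm Im}\,s>0$ both $sD$ and $\hat\Pi$ lie in the upper half-plane, being positive superpositions of functions $s/(s'-s)$. Their product cannot equal one, so there are no complex poles. On the real axis, with $\bar a=\sum a_n$,
\begin{align}
sD\hat\Pi&<\frac{\bar a}{3}\,I\;,\qquad I\equiv\int_{4m^2}^\infty\frac{ds}{s}\,v^3|\Omega|^2&&(s<0)\;,\label{c1}\\
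sD\hat\Pi&\le\frac{2\bar a}{45}\,\sup_{\rm cut}|\Omega|^2&&(0\le s\le4m^2)\;.\label{c2}
\end{align}
The first line uses $|sD|<\bar g^2$ and $|\hat\Pi|<I/48\pi^2$. The second uses $sD\le\bar g^2/5$ and $48\pi^2\,\hat\Pi(4m^2)=\int_0^1|\Omega|^2\,v\,d(v^2)$. Both right-hand sides must be shown to be less than one. In the Gounaris-Sakurai formula $\Omega=1$ and $I$ diverges, which is the origin of its Landau pole.

Substituting $x'=xe^{\pm w}$ in the principal value of Eq.~(\ref{G}) gives
\begin{equation}
{\rm Re}\,\gamma=T-X\;,\qquad
T=\int_0^\infty\frac{\chi(xe^w)-\chi(xe^{-w})}{e^w-1}\,dw\;,\qquad
X=\int_0^x\chi(x')\,\frac{dx'}{x'}\;.
\label{TX}
\end{equation}
By the first inequality in Eq.~(\ref{ineq}), with $z=x/4$,
\begin{equation}
T\le T_*\equiv2\int_0^\infty\frac{dw}{e^w-1}\ln\frac{1+ze^w}{1+ze^{-w}}
=-4\,{\rm Li}_2(-z)-2\ln z\,\ln(1+z)\;.
\end{equation}
The two forms agree because both vanish at $z=0$, and both have logarithmic derivative $2[\ln(1+z)-z\ln z/(1+z)]$. This derivative shows that $T_*$ is increasing, and concave in $\ln z$ for $z>1$. At $x=1$, 2 and 4, $T_*$ is less than $1.57$, $2.36$ and $3.29$.

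For $\ell=\ln z\ge0$, the tangent at $z=4$ gives $T_*\le3.631+1.001\,\ell$. The second inequality in Eq.~(\ref{ineq}) gives $X\ge(\ell+0.597)^2/2$. Hence
\begin{equation}
{\rm Re}\,\gamma\le3.54-\tfrac12\,(\ell-0.41)^2\qquad(x\ge4)\;,
\label{gauss}
\end{equation}
and ${\rm Re}\,\gamma_n\le3.54$ on the whole cut, for every $n$. Since $a_0\le0.18$ and $\bar a\le1.04\,a_0$, it follows that $|\Omega|^2<3.8$. The right-hand side of Eq.~(\ref{c2}) is thus below $0.04$.

To bound $I$, use ${\rm Re}\,\gamma_n\le3.54$ for $n\ge1$, and split the integral at $s/M_0^2=1$, 2 and 4. On the first interval
\[
\int v^3\,\frac{ds}{s}=\Big[\ln\frac{1+v}{1-v}-2v-\frac23v^3\Big]_{v^2=1-\epsilon_0}\le1.09\;.
\]
On the others use $v\le1$, and on the last one Eq.~(\ref{gauss}). The result is
\begin{equation}
\begin{split}
\frac{\bar a}{3}\,I\le\frac{1.04\,a_0}{3}\,e^{0.2832a_0}\Big[&1.09\,e^{3.14a_0}+\big(e^{4.72a_0}+e^{6.58a_0}\big)\ln2\\
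&+e^{7.08a_0}\Big(0.41+\frac12\sqrt{\frac{\pi}{a_0}}\Big)\Big]\;.
\end{split}
\label{Ibound}
\end{equation}
The right-hand side increases with $a_0$. At $a_0=0.18$ it is less than $0.0657\,(1.92+3.89+8.94)<0.97$. This proves analyticity. Positivity follows because $F_0$, $\Omega$ and the denominator are all positive for $s<0$.

The Landau pole is removed by the Sudakov-type suppression in Eq.~(\ref{gauss}). The same effect makes $\hat F_\pi$ fall faster than any power as $Q^2\to\infty$, whereas QCD requires $F_\pi\propto1/(Q^2\ln Q^2)$ \cite{LB}. This logarithm corresponds to a term $\pi/\ln s$ in the asymptotic phase (see e.g. \cite{RASP}). It can be incorporated through the terms of $\delta$ which the one-loop calculation leaves open. Take $\beta=2$, $24\le g_0^2\le28$, and $\epsilon_0$ as before, and use in Eqs.~(\ref{Om}) and (\ref{main}) the phase
\begin{equation}
\delta=\pi a_0\,\psi\;,\qquad\psi=\frac{\chi}{1+r}\;,\qquad r=\frac{a_0\chi^2}{2}\;.
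\label{psi}
\end{equation}
This is a matching prescription, and does not follow from the Lagrangian. It changes $\delta$ only at ${\cal O}(g^4)$, so one-loop accuracy and Eq.~(\ref{unit}) are retained.

Analyticity is retained too. One has $\psi'=\chi'(1-r)/(1+r)^2\le\chi'/(1+3r)$. For $x\le4$ this gives $x\psi'\le1$ directly. For $x\ge4$ the same holds because $x\chi'\le1+\ell/2$, while $3r\ge0.225\,(\ell+0.59)^2\ge\ell/2$. Applying Eq.~(\ref{TX}) to $\psi$ then gives $T\le\min(T_*,\pi^2/3)$. Also, $x\chi'\le2$ implies $2a_0X\ge\ln(1+r)$. Thus
\begin{equation}
|\Omega|^2\le\frac{e^{6.58a_0}}{1+r}\;,
\end{equation}
and Eq.~(\ref{c2}) is again harmless. The part of $I$ with $x\le4$ obeys the same bound as before. For $x\ge4$, the two lower bounds on $\chi$ in Eq.~(\ref{ineq}) cross at the value $2.423$, and they give
\[
\int_4^\infty\frac{dx}{x\,(1+r)}\le\Big(\int_{0.597}^{2.424}+\frac12\int_{2.424}^\infty\Big)\frac{dp}{1+a_0p^2/2}\;.
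\]
The resulting bound on $a_0I/3$ increases with $a_0$. At $a_0=0.18$ it is less than $0.06\,(1.92+3.89+3.27\times3.08)<0.96$, so there are no poles. Finally, $\chi=2\ln x-4+o(1)$ gives $\delta/\pi=1/\ln x+{\cal O}(\ln^{-2}x)$, and hence $\ln\Omega(-Q^2)=-\ln\ln(Q^2/M_0^2)+{\rm const}+o(1)$. The denominator in Eq.~(\ref{main}) tends to $1-a_0I/3>0$, so that
\begin{equation}
\hat F_\pi(-Q^2)\sim\frac{K}{Q^2\ln(Q^2/M_0^2)}\;,\qquad K>0\;.
\end{equation}
The constant $K$ has not been matched to its QCD value.

The widths generated so far are two-pion widths, while the physical radial excitations decay mostly into other channels. This can be allowed for by spreading each $\rho_n$ with $n\ge1$ over a continuum of fields in Eq.~(\ref{L}), with a normalized distribution of squared masses above a threshold $s_{\rm in}\ge M_0^2$. Then $\bar g^2$, $\sum c_n$, Eq.~(\ref{w}) and the proof of Eq.~(\ref{Ibound}) are unchanged. Equation (\ref{unit}) holds below $s_{\rm in}$. Above it, the first equality in Eq.~(\ref{unit}) and ${\rm Im}\,D\ge0$ give $|1+2iv\hat t|\le1$. Renormalizability, analyticity and unitarity thus survive, although the inelastic widths are input.

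\section{Rho-Meson Width and Pion Radius}
This section uses only the one-loop expansion, and is independent of the choice of resummation. Near the rho-meson pole write $F_\pi\simeq{\cal R}\,s_\rho/(s_\rho-s)$. To relative order $g^2$, $|{\cal R}|$ is the ratio $g_{\rho\pi\pi}/f_\rho$ of the couplings defined by
\begin{equation}
\Gamma_\rho=\frac{g_{\rho\pi\pi}^2}{48\pi}\,M_\rho\,v^3\;,\qquad
\Gamma_{ee}=\frac{4\pi\alpha^2M_\rho}{3f_\rho^2}\;.
\end{equation}
Let $\tilde D$ and $\tilde F$ be the parts of $D$ and $F_0$ with $n\ge1$. Equation (\ref{exact}) becomes
\begin{equation}
F_\pi=\Lambda\;\frac{c_0M_0^2+(M_0^2-s)\tilde F}{(M_0^2-s)(1-s\tilde D\,\Pi)-g_0^2\,s\,\Pi}\;.
\end{equation}
The zero of the denominator gives $M_0^2=M_\rho^2\,(1+a_0\,{\rm Re}\,H/3)$, and the residue gives
\begin{equation}
\frac{g_{\rho\pi\pi}}{f_\rho}=c_0\,\Big\{1+{\rm Re}\Big[G-\frac{a_0}{3}\,sH'+\Pi_1\Big(s\tilde D+\frac{g_0^2}{c_0}\tilde F\Big)\Big]\Big\}_{s=M_\rho^2}+{\cal O}(g^4)\;.
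\label{ratio}
\end{equation}

The inputs are $m=139.57$ MeV, $M_\rho=775.26$ MeV and $\Gamma_{ee}=7.04$ keV \cite{PDG}. They give $f_\rho=4.96$ and, to this order, $a_0=c_0^2f_\rho^2/16\pi^2=0.156\,c_0^2$. From Eq.~(\ref{H}), ${\rm Re}\,H=-0.322$ and ${\rm Re}\,sH'=-1.221$. From Eq.~(\ref{G}), ${\rm Re}\,\gamma_0(1)\simeq1.00$ and $\gamma_0'(0)\simeq1.05$. These two integrals were evaluated by hand, using the midpoint rule in $\ln x'$ with nodes $x'=2^{k+1/2}$. For comparison, Eq.~(\ref{massless}) gives ${\rm Re}\,\gamma(1)=3\pi^2/4-13/2=0.90$ for massless pions.

To first order in $b=\beta-2$ one has $c_0=1+(2-2\ln2)\,b$, $\tilde D=0$, $\tilde F(M_0^2)=-\pi^2b/12$, and $M_0^2F_0'(0)=1+(\pi^2/4-2)\,b$. Equations (\ref{ratio}) and (\ref{exact}) then give
\begin{equation}
\frac{g_{\rho\pi\pi}}{f_\rho}\simeq1.22+1.03\,(\beta-2)\;,\qquad
\langle r_\pi^2\rangle\simeq\big[0.46+0.27\,(\beta-2)\big]\ {\rm fm}^2\;.
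\label{num}
\end{equation}
The square of the one-loop correction suggests errors of about $0.05$ and $0.02\ {\rm fm}^2$. These are estimates of the omitted orders, not bounds.

For $\beta=2$ there is no free parameter, and the radius agrees with the known KLZ value \cite{DLW}. The ratio of couplings corresponds to $\Gamma_\rho\simeq152\pm12$ MeV. Tree-level universality, $g_{\rho\pi\pi}=f_\rho$, gives 103 MeV, and the measured width is 147 MeV \cite{PDG}. About 70\% of the correction to the ratio comes from the vertex graph, which was not used in the time-like region in \cite{CAD,DJLW}, although it is contained in the two-pion cut of the propagator of \cite{DLS}. Meson-loop corrections to universality have also been studied in the Nambu-Jona-Lasinio model \cite{NJL}.

If $\beta$ is left free, the measured ratio, $1.20$, gives $\beta\simeq1.98\pm0.05$. The measured radius, $0.434\ {\rm fm}^2$ \cite{PDG}, gives $\beta\simeq1.91\pm0.07$. Both are close to the quark counting value $\beta=2$, and well below the tree-level fit $\beta=2.3$ \cite{CAD,CAD1}.

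\section{Conclusions}
The Dual-$QCD_\infty$ pion form factor is the tree level of a renormalizable QFT which contains KLZ as a special case. The infinite tower needs no more counterterms than a single rho-meson, and the Beta function factors out of the form factor to all orders. The one-loop result has been resummed into a single formula, Eq.~(\ref{main}), valid for space-like and time-like momenta. It is normalized, exactly unitary, and free of physical-sheet poles in the range (\ref{range}). For $\beta=2$ it can also be given the fall-off of perturbative QCD. No parameter beyond those of the tree level is needed for the two-pion widths.

The overlap of the Dual-$QCD_\infty$ and KLZ curves observed in \cite{CAD} can now be interpreted. When both mechanisms are present in one theory they add, and the loops alone supply the observed 20\% violation of universality. The fitted $\beta=2.3$ is then an effective value which mimics the loops.

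No fit to form factor data has been made, and a one-loop calculation cannot match the precision of dispersive analyses based on measured phase shifts. Like KLZ, the theory has neither charged rho-mesons nor chiral symmetry. The two-loop vertex would be needed to test the error estimates given for Eq.~(\ref{num}).

\end{document}
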